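# Rogue Waves and Breathers of a Nonlocal Nonlinear Schrödinger Model: Radiation Tails and Existence at Every Nonlocality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the nonlocal nonlinear Schrödinger (NLS) model of nematic and thermal media. The Peregrine soliton and the Kuznetsov–Ma (KM) breather have been continued numerically in this model, on periodic boxes, up to a nonlocality $\nu\approx0.2$–$0.25$. We prove three results on the whole line. (a) Neither waveform can be continued from $\nu=0$ as a localized solution. (b) Every KM breather can be continued to small $\nu>0$ as an exact solution with nondecaying tails, and the tails have size exactly of order $\nu$. This also yields exact solutions that approximate the Peregrine soliton on any given box. (c) For every $\nu>0$ there are KM-type breathers with arbitrarily high peaks and arbitrarily small tails on a unit background.

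## I. Introduction

In nematic liquid crystals and thermal optical media, the refractive index responds to a spatial average of the intensity. The resulting nonlocal NLS model has no known integrable structure, and its rogue waves have been explored mainly by simulation [2]. In the local NLS equation, by contrast, the Peregrine soliton [3] and the KM breather [4] are explicit.

Ward, Kevrekidis, Horikis and Frantzeskakis [1] linked the two settings, using the space-time Newton method of [5]. They followed the Peregrine soliton up to $\nu=0.2$ and the KM breather up to about $\nu=0.25$. They observed a growing undulation of the background, and asked whether such patterns exist at larger $\nu$. Oscillatory tails were later found numerically for KM-like states of the Salerno lattice [6]. Rigorous work on related problems includes finite-time proximity of integrable and nonintegrable NLS flows [7], virial obstructions to breathers of local NLS equations [8], and variational rogue waves for wave equations with variable coefficients [9]. To our knowledge, no existence or nonpersistence theorem is available for these waveforms in the nonlocal model.

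Here we determine in which sense the two waveforms survive weak nonlocality, and we construct breathers with no restriction on $\nu$. Several tools are borrowed. Nonpersistence through a first-order radiation integral goes back to the sine-Gordon breather [10]. Perturbation theory for the NLS Lax pair on a background is developed in [11]. Treating $x$ as the evolution variable, and confining tails by a conserved Hamiltonian, is the method of [12–14]. Squared eigenfunctions of the KM breather are constructed in [15], where their completeness is left aside. Our new ingredients are the evaluation of the radiation integral, a nondegeneracy lemma that needs no completeness, and the large-amplitude construction.

Section II introduces the model and evaluates the radiation integral. Section III contains the three theorems, and Section IV lists what remains open.

## II. The Model and Its Local Limit Solutions

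With the background normalized to one, the model of [1] is

$$
iu_t+\tfrac12u_{xx}+(\theta-1)u=0,\qquad \theta-a^2\theta_{xx}=|u|^2,\qquad a^2=\nu/2. \tag{1}
$$

Thus $\theta=K|u|^2$, where $K$ is convolution in $x$ with $e^{-|x|/a}/(2a)$.

For functions of period $T=2\pi/\Omega$ in $t$, let $\langle\cdot\rangle$ be the time average, $(f,g)=\langle\operatorname{Re}\bar fg\rangle$, and $\|f\|^2=(f,f)$. Call $v$ *symmetric* if $v=\sum_n v_n(x)e^{in\Omega t}$ with real, even $v_n$. Let $\mathcal H^s$ consist of the periodic $H^s$ functions with real Fourier coefficients, and put $\mathcal H=\mathcal H^0$. We measure $v$ at position $x$ by

$$
|v|_x^2=\sum_n\big[v_n'(x)^2+(1+2|n|\Omega)v_n(x)^2\big].
$$

On any $x$-interval where (1) holds, the quantity

$$
H=\big\langle \tfrac12|u_x|^2+\operatorname{Re}(i\bar uu_t)+(\theta-1)|u|^2+\tfrac12a^2\theta_x^2-\tfrac12\theta^2\big\rangle \tag{2}
$$

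is independent of $x$. This follows by differentiating harmonic by harmonic, which is legitimate when $|u|_x$ is locally bounded. The plane wave has $H=-\frac12$.

At $\nu=0$ we write both waveforms as $U=1+W$, with $W=-\Gamma/\Delta$. For the Peregrine soliton,

$$
\Delta=1+4x^2+4t^2,\qquad \Gamma=4(1+2it).
$$

For the KM breather with parameter $b>1$, put $\sigma=2\sqrt{b^2-1}$ and $\Omega=b\sigma$. Then

$$
\Delta=b\cosh\sigma x-\cos\Omega t,\qquad \Gamma=\tfrac12\sigma^2\cos\Omega t+i\Omega\sin\Omega t .
$$

As $b\to1$, the KM breather tends to the Peregrine soliton locally, with all derivatives. In both cases $\rho:=|U|^2=1+(\log\Delta)_{xx}$. We set $s=-\Delta_x/(2\Delta)$.

The Lax matrices of a field $u$ are

$$
\mathsf X=\begin{pmatrix}\lambda&u\\-\bar u&-\lambda\end{pmatrix},\qquad
\mathsf T=i\lambda\mathsf X+\frac i2\begin{pmatrix}|u|^2-1&u_x\\ \bar u_x&1-|u|^2\end{pmatrix}.
$$

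For $u=U$, the system $\phi_x=\mathsf X\phi$, $\phi_t=\mathsf T\phi$ has the Darboux solution $\phi=(p,q)^{\mathsf T}$, where

$$
p=\big(z(\kappa+s)-\tfrac12W\big)E,\qquad q=-\big(\kappa+s+\tfrac12z\bar W\big)E,\qquad E=e^{\kappa(x+i\lambda t)}. \tag{3}
$$

Here $\kappa^2=\lambda^2-1$ and $z=\lambda+\kappa$. Formula (3) is checked from the NLS equation and the identities $s_x=\frac12(1-\rho)$, $U_x=2sW$, $s_t=s\operatorname{Im}U$. For any $c\in\mathbb C$, the function $\psi=cp^2-\bar c\bar q^2$ solves the linearized equation [15]

$$
\mathcal L\psi:=i\psi_t+\tfrac12\psi_{xx}+(2\rho-1)\psi+U^2\bar\psi=0. \tag{4}
$$

For $k>2$, take $\kappa=ik/2$ and $\lambda=i\sqrt{k^2/4-1}$. Then $E^2=e^{i(kx-\omega t)}$ with $\omega=k\sqrt{k^2/4-1}$. Define the radiation integral

$$
M(k)=\iint\rho_{xx}\,(\bar Up^2-Uq^2)\,dx\,dt=\iint\rho_{xxx}\,pq\,dx\,dt .
$$

The second form uses $(pq)_x=Uq^2-\bar Up^2$. For the Peregrine soliton the integral is over $\mathbb R^2$. For the KM breather it is over $\mathbb R\times[0,T]$, and we require $\omega\in\Omega\mathbb N$.

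**Lemma 1.** *Let $t_*=\frac12$ for the Peregrine soliton and $t_*=\Omega^{-1}\operatorname{arccosh}b$ for the KM breather. As $k\to\infty$,*

$$
M(k)=\frac\pi2\sqrt{\frac{2\pi}{e}}\;k^5e^{-\omega t_*}\,(1+o(1)).
$$

*In particular, $M(k)\ne0$ for large $k$.*

*Proof.* Continue $W$ and $\bar W$ analytically in $t$ and close the contour downward. For real $x$ there is one pole (per period), at $t=-i\eta(x)$. It satisfies $\eta(0)=t_*$ and $\eta(x)-t_*\ge c\min(x^2,|x|)$.

Compute the residue on the circle of radius $k^{-2}$ around the pole. On this circle $\rho_{xxx}pq/E^2$ is bounded by a polynomial in $k$ and $|x|$. Hence $|x|\ge k^{-1/2}$ contributes $O(e^{-\omega t_*-ck})$.

For $|x|\le k^{-1/2}$, put $x=\xi/k$, $t=-it_*+i\tau/k^2$ and $h=\xi^2+\tau$. Taylor expansion of $\Delta$, $\Gamma$ and $\bar\Gamma$ gives, for both waveforms,

$$
s/k\to-\xi/h,\qquad W/k^2\to-2/h,\qquad \bar W\to-2\tau/h,\qquad z/k\to i .
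$$

Consequently

$$
\frac{\rho_{xxx}}{k^5}\to\frac{768\xi^5}{h^5}-\frac{960\xi^3}{h^4}+\frac{240\xi}{h^3},\qquad
\frac{pq}{k^3E^2}\to-i\Big[\frac14-\frac{\xi^2+1}{2h}-\frac{i\xi(\xi+i)^2}{h^2}\Big],
$$

and $e^{\omega t_*}E^2\to e^{i\xi+\tau/2}$. On the circles, the scaled integrand is dominated by a polynomial in $\xi$ times $e^{-c\xi^2}$. We may therefore pass to the limit.

The $t$-integral equals $2\pi k^{-2}$ times the residue in $\tau$. The residue of $e^{\tau/2}h^{-j}$ is $e^{-\xi^2/2}2^{1-j}/(j-1)!$. Thus

$$
k^{-5}e^{\omega t_*}M\to-2\pi i\int(I_1+I_2+I_3)\,e^{i\xi-\xi^2/2}\,d\xi,
$$

where

$$
I_1=\tfrac14(2\xi^5-20\xi^3+30\xi),\qquad I_2=-\tfrac12(\xi^2+1)\big(\tfrac15\xi^5-\tfrac52\xi^3+5\xi\big),
$$

$$
I_3=-i\xi(\xi+i)^2\big(\tfrac1{60}\xi^5-\tfrac14\xi^3+\tfrac58\xi\big).
$$

In units of $\sqrt{2\pi/e}$, the moments of $e^{i\xi-\xi^2/2}$ of orders $0,\dots,8$ are $1,\,i,\,0,\,2i,\,-2,\,6i,\,-16,\,20i,\,-132$. The three terms therefore contribute $i/2$, $-i/10$ and $-3i/20$, with sum $i/4$. ∎

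## III. Continuation to the Nonlocal Case

### A. Peregrine Soliton and the Loss of Localization

The first theorem assumes neither symmetry nor smooth dependence on $\nu$.

**Theorem 1.** *Let $U$ be the Peregrine soliton or a KM breather. There is no sequence of smooth, uniformly bounded solutions $u_j$ of (1), with $0<\nu_j\to0$, that converges to $U$ locally uniformly together with two $x$-derivatives and is localized in the following sense, with $C,\epsilon>0$ independent of $j$.*

- *Peregrine case: $|\partial_xu_j|\le C\varrho^{-1-\epsilon}$ and $|\partial_x^2u_j|\le C\varrho^{-2-\epsilon}$, where $\varrho^2=1+x^2+t^2$.*
- *KM case: $u_j$ has a period $T_j\to T$, $|u_j|\to1$ as $|x|\to\infty$, and $|\partial_xu_j|+|\partial_x^2u_j|\le C(1+|x|)^{-1-\epsilon}$.*

The waveforms themselves satisfy these bounds with $\epsilon=1$.

*Proof.* Suppose such a sequence exists, and drop the index $j$. Fix $k$ with $M(k)\ne0$. Since $\lambda$ is imaginary, $\mathsf X$ and $\mathsf T$ lie in $su(2)$. By (1),

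$$
\mathsf F:=\mathsf X_t-\mathsf T_x+[\mathsf X,\mathsf T]=ia^2\theta_{xx}\begin{pmatrix}0&u\\ \bar u&0\end{pmatrix}.
$$

Define $\Phi\in SU(2)$ by $\Phi(0,0)=I$, by $\Phi_t=\mathsf T\Phi$ on $x=0$, and by $\Phi_x=\mathsf X\Phi$ everywhere. Then

$$
\Phi_t=\mathsf T\Phi+\Phi Z,\qquad Z=\int_0^x\Phi^{-1}\mathsf F\Phi\,dx'.
$$

The functions $\theta_{xx}=K(|u|^2)_{xx}$ have a common integrable majorant and converge to $\rho_{xx}$. Hence $Z_\pm(t)=Z(\pm\infty,t)$ exist, $\int|Z_\pm|\,dt=O(a^2)$, and

$$
\mathsf N_j:=a^{-2}\!\int(Z_+-Z_-)\,dt\ \longrightarrow\ \mathsf N=i\iint\rho_{xx}\,\Phi^{-1}\begin{pmatrix}0&U\\ \bar U&0\end{pmatrix}\Phi\,dx\,dt .
$$

In $\mathsf N$, the matrix $\Phi$ is the one associated with $U$. Write the solution (3) as $\phi=\Phi\phi_0$. Then $\det(\phi_0,\mathsf N\phi_0)=iM(k)$. It remains to show that this determinant vanishes.

*Peregrine case.* The matrix $G=\Phi^{-1}\mathsf X\Phi$ satisfies

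$$
G_x=\Phi^{-1}\mathsf X_x\Phi,\qquad G_t=\Phi^{-1}(\mathsf T_x+\mathsf F)\Phi+[G,Z].
$$

By the decay assumptions, $G_\pm(t)=G(\pm\infty,t)$ exist and solve $\dot G_\pm=[G_\pm,Z_\pm]$. Moreover, $G_\pm(t)-G(0,t)=O(|t|^{-\epsilon})$. Since $Z(0,t)=0$, the matrix $G(0,t)$ has limits $G^{\rm in}$ and $G^{\rm out}$ as $t\to-\infty$ and $t\to+\infty$, uniformly in $j$. For both signs, therefore,

$$
G^{\rm out}-G^{\rm in}=\Big[G^{\rm in},\int Z_\pm\,dt\Big]+O(a^4).
$$

Subtract the two identities, divide by $a^2$, and let $j\to\infty$. This gives $[G^{\rm in},\mathsf N]=0$ for $U$. By (3), $(\mathsf X-\kappa)\phi\to0$ along $x=0$ as $t\to-\infty$. So $\phi_0$ is an eigenvector of the traceless matrix $G^{\rm in}$ for the simple eigenvalue $\kappa$. Thus $\mathsf N\phi_0$ is parallel to $\phi_0$, a contradiction.

*KM case.* Replace $k$ by $k_j\to k$ with $\omega_jT_j=\omega T=2\pi n$. Let $\mathcal P(x)$ be the propagator of $\mathsf T(x,\cdot)$ over one period. Then

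$$
Y(x):=\Phi(x,0)^{-1}\mathcal P(x)^{-1}\Phi(x,T_j)
$$

is the value at $T_j$ of the solution of $Y_t=YZ$, $Y|_{t=0}=I$. Hence $Y(\pm\infty)=I+\int Z_\pm\,dt+O(a^4)$.

As $|x|\to\infty$, equation (1) gives $u_t\to0$. Thus $\mathsf T$ approaches a time-independent matrix with eigenvalues $\pm i\omega_j/2$, and $\mathcal P(x)\to(-1)^nI$. Periodicity gives $\Phi(x,T_j)=\Phi(x,0)\Phi(0,T_j)$. It follows that $Y(+\infty)=Y(-\infty)$. So $\mathsf N_j=O(a^2)$ and $\mathsf N=0$, again a contradiction. ∎

### B. Kuznetsov–Ma Breather

Once tails are allowed, the continuation exists.

**Theorem 2.** *Fix $b>1$. For all sufficiently small $\nu>0$, (1) has a smooth symmetric solution $u_\nu$ with the same period as the KM breather $U$, such that*

1. *$|u_\nu-U|_x\le C\nu$ for all $x\in\mathbb R$;*
2. *$u_\nu-U=O(\nu)$ on compact sets, with all derivatives;*
3. *$|u_\nu-1|_x\ge c\nu$ for all $|x|\ge(2/\sigma)\log(1/\nu)$.*

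*Every family of symmetric solutions of this period that satisfies 1 also satisfies 3.*

Taking $b$ close to $1$ gives the following consequence.

**Corollary.** *Given a compact set in $(x,t)$ and $\epsilon>0$, for all small $\nu>0$ there is a global smooth solution of (1) within $\epsilon$ of the Peregrine soliton on that set.*

We begin with the linear theory. Write $\mathcal L=\mathcal L_\infty+V$, where $V=O(e^{-\sigma|x|})$ and

$$
\mathcal L_\infty=\tfrac12\partial_x^2-\mathcal A,\qquad \mathcal Av=-iv_t-v-\bar v .
$$

The operator $\mathcal A$ is self-adjoint on $\mathcal H$. It has simple eigenvalues $\sigma_n^2/2$, $n\ge1$, and $-k_n^2/2$, $n\ge0$, where

$$
\sigma_n^2=2\sqrt{1+n^2\Omega^2}-2,\qquad k_n^2=2\sqrt{1+n^2\Omega^2}+2,\qquad \sigma_1=\sigma .
$$

Call the normalized eigenvectors $e_n$ and $e_n'$. Let $\Pi_h$ and $\Pi_c$ be the projections on these hyperbolic and oscillatory families.

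Define a right inverse $\mathcal R_\infty$ of $\mathcal L_\infty$ on even functions as follows. On $e_n$ it is convolution with $-e^{-\sigma_n|x|}/\sigma_n$. On $e_n'$ it is $f\mapsto 2k_n^{-1}\int_0^x\sin k_n(x-y)\,f(y)\,dy$. Then

$$
|\Pi_h\mathcal R_\infty f|_x\le C\!\int e^{-\sigma|x-y|}\|f(y)\|\,dy,\qquad
|\Pi_c\mathcal R_\infty f|_x\le C\!\int_0^{|x|}\|f(y)\|\,dy. \tag{5}
$$

The same estimates hold with any number of additional $t$-derivatives.

**Lemma 2.** *If $v$ is symmetric, $\mathcal Lv=0$, and $e^{\beta|x|}v\in L^2(\mathbb R;\mathcal H)$ for some $\beta>0$, then $v=0$.*

*Proof.* Let $y$ be any exponentially decaying $\mathcal H$-valued solution, not necessarily even. Solve $\mathcal L_\infty y=-Vy$ componentwise on $x>0$. Each iteration improves the decay rate by any amount less than $\sigma$, until a term $e^{-\sigma_nx}e_n$ appears. So either $y$ decays faster than every exponential, or $y=c\,e^{-\sigma_nx}e_n$ plus a faster decaying remainder, with $c\ne0$.

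The solution $U_x$ has $n=1$. Choose $c_1$ so that $y=v-c_1U_x$ has no $e^{-\sigma x}$ term.

Suppose the leading term of $y$ has index $n\ge2$. In (3), take $\kappa=\sigma_n/2$ and $\lambda>1$, so that $2\kappa\lambda=n\Omega$. The periodic solution $\psi=p^2-\bar q^2$ is $O(e^{\sigma_nx})$ on all of $\mathbb R$. As $x\to+\infty$,

$$
\psi\sim\tfrac14(\sigma_n-\sigma)^2e^{\sigma_nx}\big(z^2e^{in\Omega t}-e^{-in\Omega t}\big),
$$

which is a nonzero multiple of $e^{\sigma_nx}e_n$. The Wronskian $(y_x,\psi)-(y,\psi_x)$ is constant. It is zero at $-\infty$ and nonzero at $+\infty$, which is impossible. So $y$ decays faster than every exponential as $x\to+\infty$.

Now take $\beta_j^2=(\sigma_j^2+\sigma_{j+1}^2)/2$. The gaps between the $\sigma_n^2$ are bounded below. The Fourier transform in $x$ therefore gives

$$
\|e^{\beta_jx}f\|_{L^2}\le C\|e^{\beta_jx}\mathcal L_\infty f\|_{L^2},
$$

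with $C$ independent of $j$. Apply this to $f=\chi y$, where $\chi=0$ for $x<x_0$ and $\chi=1$ for $x>x_0+1$. For large $x_0$ the term $V\chi y$ is absorbed, leaving $\|e^{\beta_jx}\chi y\|_{L^2}\le Ce^{\beta_j(x_0+1)}$. Letting $j\to\infty$ shows that $y=0$ for $x>x_0+1$.

The system (4) has analytic coefficients, and the lines $x=\text{const}$ are noncharacteristic. Holmgren's uniqueness theorem [16] gives $y\equiv0$. Finally, $v=c_1U_x$ is both even and odd, so it vanishes. ∎

Let $\mathcal E$ be the space of even $g$ with $e^{\sigma|x|/4}g\in L^2(\mathbb R;\mathcal H)$.

**Lemma 3.** *On bounded even $\mathcal H$-valued functions, $\mathcal L$ has a linear right inverse*

$$
\mathcal Rf=\mathcal R_\infty(f+g)+h .
$$

*Here $g\in\mathcal E$, and $h$ lies in the span of finitely many fixed functions $\cos(k_nx)\,e'_n$. Both are bounded linear functions of $V\mathcal R_\infty f\in\mathcal E$.*

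*Proof.* We must solve $(I+V\mathcal R_\infty)g+Vh=-V\mathcal R_\infty f$. By (5) and the Arzelà–Ascoli theorem, $V\mathcal R_\infty$ is compact on $\mathcal E$. So $I+V\mathcal R_\infty$ has closed range of finite codimension.

Let $y\in\mathcal E^*$ annihilate this range and all the functions $V\cos(k_nx)e'_n$. Then $y=-\mathcal R_\infty^*Vy$. The adjoint integrates the oscillatory components from infinity, so $y$ decays exponentially. Every symmetric test function $\chi$ with finitely many harmonics equals $\mathcal R_\infty\mathcal L_\infty\chi$ plus a finite combination of the $\cos(k_nx)e'_n$. Hence $y$ annihilates $\mathcal L\chi$, so $\mathcal Ly=0$, and Lemma 2 gives $y=0$. Finitely many of the functions $V\cos(k_nx)e'_n$ therefore span a complement of the range. ∎

*Proof of Theorem 2.* Put $u=U+v$ and $d=\sup_x|v|_x$. Equation (1) becomes $\mathcal Lv=-N(v)$, where

$$
N(v)=\big((K-1)|u|^2\big)u+|v|^2U+2\operatorname{Re}(\bar Uv)\,v+|v|^2v .
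$$

Assume $d\le1$. Interpolation and the embedding $\mathcal H^{3/8}\subset L^8$ give $\|v(x)-v(y)\|_{L^8}\le Cd|x-y|^{1/4}$. The kernels of $K-1$ and $a\partial_xK$ have zero mean and width $a$. Both operators therefore map $|u|^2-\rho$ to a function of $L^4$ norm $O(a^{1/4}d)$. With $\varepsilon=d+a^{1/4}$, we obtain

$$
N(v)=a^2(K\rho_{xx})U+N_1,\qquad \|N_1(x)\|\le C\varepsilon d, \tag{6}
$$

and the first term is $O(\nu e^{-\sigma|x|})$.

Suppose also that $\nu\le d$, and let $|x|\ge x_0:=(2/\sigma)\log(1/d)$. Then $|W|_x\le Cd^2$. Using $\theta|u|^2-\frac12\theta^2=\frac12|u|^4-\frac12(\theta-|u|^2)^2$ in (2), we find

$$
H+\tfrac12=\tfrac12\|v_x\|^2-(\mathcal Av,v)+O(\varepsilon d^2). \tag{7}
$$

The quadratic form in (7) is equivalent to $|v|_x^2$ on the range of $\Pi_c$.

*A priori bound.* For $\Lambda\ge0$, consider

$$
v=-\mathcal R\big(\mathbf 1_{|x|<\Lambda}N(v)\big). \tag{8}
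$$

Let $v$ be a solution with $\nu\le d\le d_0$, where $d_0$ is small. By (5), (6) and Lemma 3,

$$
|\Pi_hv|_x\le C(\nu+\varepsilon d),\qquad |v|_x\le C\big(\nu+\varepsilon d(1+|x|)\big).
$$

Since $a^{1/4}\le d^{1/8}$, the product $\varepsilon x_0$ tends to zero with $d_0$. On $x_0\le x\le\Lambda$ the field $u$ solves (1). Comparing (7) at $x$ and at $x_0$ gives

$$
|\Pi_cv|_x\le C\big(\nu+\varepsilon x_0d+\varepsilon^{1/2}d\big).
$$

Beyond $\max(x_0,\Lambda)$ we have $\mathcal L_\infty v=-Vv$, and the forcing has integral $O(d^3)$. The same bound therefore persists there. For small $d_0$ we conclude that $d\le C\nu+d/2$. Thus every solution of (8) with $d\le d_0$ has $d\le C\nu$, uniformly in $\Lambda$.

*Existence.* Work in the space of symmetric $v$ with $(v,v_x)$ bounded and continuous in $\mathcal H^{1/2}\times\mathcal H$. The map $N$ is continuous into $L^\infty(\mathcal H)$ and bounded into $L^\infty(\mathcal H^{1/4})$. For bounded $\Lambda$, the right side of (8) is therefore completely continuous, jointly in $(\Lambda,v)$. It vanishes at $\Lambda=0$. For small $\nu$ there is no solution on the sphere $d=d_0$. The Leray–Schauder degree then gives a solution with $d\le C\nu$ for every $\Lambda$.

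These solutions satisfy $v=-\mathcal R_\infty(\mathbf 1_{|x|<\Lambda}N+Vv)+h$, with $h$ smooth and $O(\nu)$. On $\mathcal H^s$, $s\ge\frac12$, the products in $N$ lose at most a quarter of a derivative, while (5) gains half a derivative. By induction,

$$
\|v(x)\|_{\mathcal H^s}+\|v_x(x)\|_{\mathcal H^s}\le C_s\nu(1+|x|)^{n_s}
$$

for every $s$ and suitable $n_s$, uniformly in $\Lambda$. A subsequence converges locally as $\Lambda\to\infty$. Its limit is a smooth solution satisfying 1 and 2.

*Size of the tail.* Let $u$ be any symmetric solution satisfying 1, and put $x_1=(2/\sigma)\log(1/\nu)$. Choose $k$ with $M(k)\neq0$, and let $\psi$ be the bounded solution (4) with $c=\bar M/|M|$. Green's identity and (6) give

$$
\tfrac12\big[(v_x,\psi)-(v,\psi_x)\big]_{-x_1}^{x_1}=-\frac{a^2|M|}{T}+O\big(\nu^{9/8}\log(1/\nu)\big).
$$

Hence $|v|_{x_1}\ge c\nu$. Boundedness forces $\Pi_hv=-\mathcal R_\infty\Pi_h(N+Vv)$, so $|\Pi_hv|_{x_1}=O(\nu^{9/8})$. Formula (7), with $d$ replaced by $C\nu$, gives $H+\frac12\ge c\nu^2$. Conservation of $H$ and (7) then give 3. ∎

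### C. Breathers at Arbitrary Nonlocality

For fixed $\nu$ we use the inverse amplitude as the small parameter. A tall hump creates a deep potential well and oscillates rapidly against the background, so that $\theta$ is nearly independent of time.

**Theorem 3.** *Let $\nu>0$ and $\epsilon>0$ be arbitrary. For an unbounded set of frequencies $\Omega$, (1) has a smooth symmetric solution*

$$
u=B(x)+Q(x)e^{i\Omega t}+w(x,t)
$$

*of period $2\pi/\Omega$, with $|B|\le C$, $|w|_x\le\epsilon$, and $0<Q\le C\Omega^{2/3}e^{-c\Omega^{1/3}|x|}$. Moreover,*

$$
\max_t|u(0,t)|\ge c\,\Omega^{2/3},\qquad |u-1|_x\le\epsilon\quad\text{for }|x|\ge a\log\Omega+C .
$$

*The constants depend only on $\nu$ and $\epsilon$.*

*Proof.* We work on $x\ge0$ and regard time-periodic functions as functions of $\Omega t$. Fix a small $\delta>0$ and then let $m\to\infty$. Constants may depend on $\delta$, except those multiplying a power of $\delta$.

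We construct a self-map of the convex set of tuples $(L,A,R,F,r,g)$ defined by the following conditions.

- $L\in[L_-,L_+]$, with $L_-=a\log m$ and $L_+-L_-$ a constant.
- $A\in[c_-m^{2/3},c_+m^{2/3}]$. The constants $L_+-L_-$ and $c_\pm$ are chosen in Step 2.
- $R\in C[0,\infty)$ satisfies $\frac12\mathbf 1_{[0,1/3]}(\xi)\le R(\xi)\le2\min(1,e^{60-\xi})$.
- $F:[0,\infty)\to\mathcal H$ satisfies $\int_0^1\|F\|\,dx\le m^{-1/15}$, and $\|F(x)\|\le m^{-2/5}$ for $x\ge1$. Its first harmonic satisfies $|F_1|\le m^{-2/5}$ everywhere.
- $r:[0,\infty)\to\mathbb R$ and $g:[0,\infty)\to\mathbb R^2$ satisfy $|r|\le m^{-1/3}$ and $|g|\le\delta^{5/4}$.

We use local uniform convergence for $R$ and $L^1_{\rm loc}$ convergence for $F,r,g$. Put $\ell=(a/A)^{1/2}\asymp m^{-1/3}$ and $Q_0(x)=AR(x/\ell)$. The function $Q_0$ is smaller than any power of $1/m$ outside the *core* $x\le\ell^{1/2}$.

**Step 1: the background for $x\ge L$.** Write $B=1+\beta$, $\Theta=1+P$ and $\zeta=(\beta,\beta',P,P')$. Solve

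$$
\tfrac12\beta''+P=g_1(x-L),\qquad a^2P''-P+2\beta=g_2(x-L).
$$

The characteristic equation $a^2\alpha^4-\alpha^2-4=0$ has real roots $\pm\alpha$, with $\alpha>0$, and two imaginary roots. Require the oscillatory part $\zeta_c$ to vanish at $L$ and the hyperbolic part $\zeta_h$ to be bounded. Require the stable coordinate at $L$ to agree with that of

$$
(\beta,P)=\delta\,(-1,\alpha^2/2)\,e^{-\alpha(x-L)} .
$$

Then $\zeta_h$ differs from this solution by $O(\delta^{5/4})$, uniformly in $x\ge L$.

**Step 2: the background for $x\le L$.** Continue inward by solving

$$
\tfrac12B''+PB=-F_0,\qquad \Theta-a^2\Theta''=B^2+Q_0^2+r,\qquad P=\Theta-1.
$$

Use the variable $y=L-x$, and note that $\int_0^L|F_0|=o(1)$. At $y=0$, both $P$ and $P_y$ are positive, and

$$
S:=B^2+\frac{B_y^2}{2P}=1-\delta+O(\delta^{5/4}).
$$

We have $S_y=-B_y^2P_y/(2P^2)-2F_0B_y/P$. So $S\le1-\delta/2$ as long as $P_y>0$. This in turn gives $P\le a^2P_{yy}\le P+2$ outside the core. By continuity, $P\asymp P_y\asymp e^{y/a}$ up to the core, with constants independent of $L_+-L_-$ and $c_\pm$.

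Across the core, $\int Q_0^2=O(m)$. The same continuity argument, now with $S\le2$, gives $P\asymp m$, $|P_y|\le Cm$ and $\int|P_{yy}|\le Cm$ there.

Let $k=\sqrt{2P}$, and introduce the adiabatic invariant

$$
I=kB^2+\frac{B_y^2}{k}+\frac{k_y}{k^2}BB_y,\qquad
I_y=\Big(\frac{k_y}{k^2}\Big)_yBB_y-2F_0\Big(\frac{2B_y}{k}+\frac{k_yB}{k^2}\Big).
$$

By the preceding bounds, $\int|(k_y/k^2)_y|\,dy\le C$, and $|k_y|/k^2\le\frac12$ beyond a fixed $y_0$. On $[0,y_0]$, the vector $(B,B_y)$ solves a linear equation with bounded coefficients and small forcing. Gronwall's inequality thus gives $kB^2+B_y^2/k\asymp1$ on $[0,L]$. In particular,

$$
|B|\le C,\qquad |B'|\le Cm^{1/4},\qquad |B|\le Cm^{-1/4}\ \text{ for }x\le1. \tag{9}
$$

Let $\varphi$ be the value at $x=0$ of the continuous argument of $kB-iB_y$. Then

$$
\varphi=\int_0^Lk\,dy+O(L)\asymp e^{L/(2a)} .
$$

Choose $L_+-L_-$ large. There is then an integer $j$ such that $\varphi<j\pi$ whenever $L=L_-$, and $\varphi>j\pi$ whenever $L=L_+$. Next,

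$$
\Theta'(0)=\Theta'(\ell^{1/2})+a^{-3/2}A^{3/2}\!\int_0^\infty\! R^2\,d\xi+o(m),\qquad -\Theta'(\ell^{1/2})\asymp m .
$$

Choose $c_\pm$ so that $\Theta'(0)<0$ at the lower endpoint for $A$, and $\Theta'(0)>0$ at the upper endpoint.

Define the new $L$ and $A$ by projecting $L-(\varphi-j\pi)$ and $A-\Theta'(0)$ onto their intervals. By the sign conditions, any fixed point has

$$
B'(0)=\Theta'(0)=0. \tag{10}
$$

**Step 3: the hump.** Put $\mathcal V=P+a\Theta'(0)e^{-x/a}$ on $[0,L]$, and $\mathcal V=0$ for $x>L$. On $[0,L]$, the difference $D=\mathcal V-KQ_0^2$ has $D-a^2D''=O(1)$, $D'(0)=0$ and $D(L)=O(1)$. Hence $D$ and $D'$ are $O(1)$ there. For $x>L$ we also have $D=O(1)$.

Set $\widehat V(\xi)=\ell^2(\mathcal V(0)-\mathcal V(\ell\xi))$. Since $\ell^4A^2=a^2$ and $0\le KQ_0^2\le C\ell A^2$,

$$
V_0(\xi)-C\ell\xi^2-o(1)\le\widehat V(\xi)\le V_0(\xi)+o(1),\qquad V_0(\xi)=\int_0^\xi(\xi-\eta)R(\eta)^2\,d\eta .
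$$

The function $V_0$ is nondecreasing, and $(\xi-\frac13)/12\le V_0\le2\xi^2$. So $\widehat V\ge4$ on $[60,\ell^{-1/2}]$. The maximum principle for $KQ_0^2$ outside the core extends this bound to all $\xi\ge60$.

Let $\tilde R$ be the Neumann ground state of $-\frac12\partial_\xi^2+\widehat V$, normalized by $\tilde R(0)=1$. Comparison with the harmonic oscillator puts its eigenvalue $E_0$ in $[-o(1),1+o(1)]$. We have three bounds.

- Sturm comparison gives $\tilde R\ge\cos(3\xi/2)\ge\frac12$ on $[0,\frac13]$.
- For $\xi\ge60$, we have $\tilde R'/\tilde R\le-2$.
- On $[0,60]$, $\tilde R''=2(V_0-E_0)\tilde R+o(1)$. The first term changes sign at most once, from negative to positive. Since $\tilde R'(0)=0$ and $\tilde R'(60)<0$, it follows that $\tilde R'\le o(1)$. Hence $\tilde R\le2$.

Thus $\tilde R$ is an admissible new $R$. The function $Q=A\tilde R(x/\ell)$ solves

$$
\tfrac12Q''+(\mathcal V-\Omega_0)Q=0,\qquad \Omega_0=\mathcal V(0)-E_0/\ell^2\asymp m .
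$$

The Riccati equation for $Q'/Q$ gives $|Q'|\le C\ell^{-1}Q$ on $[0,60\ell]$ and $|Q'|\le C\sqrt m\,Q$ everywhere. Therefore

$$
Q(x')\le CQ(x)e^{-(x'-x)/\ell}\ \ (x'\ge x),\qquad \int Q\le Cm^{1/3},\qquad \int|Q'|\le Cm^{2/3}. \tag{11}
$$

**Step 4: the other harmonics.** Set $e=\int QF_1\big/\int Q^2$ and $\Omega=\Omega_0+e$. Define

$$
w_1(x)=2Q(x)\int_0^xQ(x')^{-2}\int_{x'}^\infty Q\,(F_1-eQ)\,dx''\,dx' .
$$

This solves $\frac12w_1''+(\mathcal V-\Omega_0)w_1=eQ-F_1$, with $w_1(0)=w_1'(0)=0$. By (11),

$$
|e|A\le Cm^{-2/5},\qquad |w_1|\le C\ell^2m^{-2/5},\qquad |w_1'|\le C\sqrt m\,\ell^2m^{-2/5}.
$$

For $n\ne0,1$, solve

$$
\tfrac12w_n''+(\mathcal V-n\Omega)w_n=-F_n,\qquad w_n'(0)=0 .
$$

For $n\ge2$ we take the bounded solution. Since $\mathcal V\le(1+o(1))\Omega$, we have $n\Omega-\mathcal V\asymp n\Omega$. The Green function then obeys $\sqrt{n\Omega}\,|G_n|+|\partial_xG_n|\le Ce^{-|x-x'|}$.

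For $n<0$ we impose $w_n(0)=0$. Here $\mathcal V+|n|\Omega\asymp|n|\Omega$, and $\mathcal V$ has total variation $O(\Omega)$. We apply Gronwall's inequality to $w_n'^2+2(\mathcal V+|n|\Omega)w_n^2$.

Write $w=w_++w_-$ for the sums over $n\ge1$ and $n<0$. These estimates give

$$
|w_+|_x\le Cm^{-1/15}\ \ (x\ge0),\qquad |w_-|_x\le Cm^{-1/15}\ \ (x\le L). \tag{12}
$$

**Step 5: closing the map.** For $x>L$, multiply $\zeta$ by $\min(1,\delta^{3/4}/|\zeta|)$, and multiply $(w_-,\partial_xw_-)$ by $\min(1,1/|w_-|_x)$. Use these truncated quantities to form $u=B+Qe^{i\Omega t}+w$, the corresponding $u_x$, and

$$
J=\operatorname{Im}(\bar uu_x),\qquad \vartheta=-\partial_t^{-1}\partial_xKJ .
$$

The current $J$ is odd in $t$ and is extended oddly in $x$. The primitive $\partial_t^{-1}$ has zero mean, and its norm from $L^1$ to $L^\infty$ is $O(1/\Omega)$.

Neither $B$ nor $Qe^{i\Omega t}$ carries a current by itself. Also $\|w\|\le Cm^{-1/2}$ and $\|w_x\|\le C$. Thus (9) gives

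$$
\langle|J|\rangle\le C+Cm^{1/4}Q+C|Q'|\big(|B|+m^{-1/2}\big).
$$

By (9) and (11), the last two terms have integral $O(m^{7/12})$. Using $a^2\partial_x^2K=K-1$ for the derivative, we obtain

$$
|\vartheta|\le Cm^{-5/12}\ \ (x\ge0),\qquad |\vartheta_x|\le Cm^{-5/12}\ \ (x\ge L). \tag{13}
$$

Define the remaining new data by

$$
\tilde F=\vartheta u+\mathbf 1_{x>L}\,P\,(u-B)-e\,w_1e^{i\Omega t},\qquad \tilde r=2Qw_1+\|w\|^2,
$$

$$
\tilde g(x-L)=\big(-P\beta-\tilde F_0,\ -\beta^2-Q^2-\tilde r\big).
$$

Then $\|\tilde F\|\le Cm^{-5/12}(1+Q)$, so $\int_0^1\|\tilde F\|\le Cm^{-1/12}$. Because $\langle\vartheta\rangle=0$, the hump does not contribute to the first harmonic of $\vartheta u$, and $|\tilde F_1|\le Cm^{-5/12}$. Finally, $|\tilde r|\le Cm^{-2/5}$ and $|\tilde g|\le C\delta^{3/2}+o(1)$. All the constraints hold for small $\delta$ and large $m$.

Each step depends continuously on the data. For fixed $m$, the functions $u(x)$ are bounded in $\mathcal H^{1/2}$, and the functions $\vartheta(x)$ are bounded in $W^{1,1}$. They are locally equicontinuous in $x$, with values in $\mathcal H$ and $L^\infty$ respectively. The functions $\tilde R$ are locally bounded in $C^1$. The image is therefore relatively compact, and the Schauder–Tychonoff theorem gives a fixed point.

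**Step 6: the truncations are inactive.** At the fixed point, (10) holds, $Q=Q_0$, and $\mathcal V=P$ on $[0,L]$. Let $x_*>L$ be the first point at which $|\zeta|=\delta^{3/4}$ or $|w_-|_x=1$.

On $|x|<x_*$, the even extension of $u$ solves the first equation of (1) with $\theta=\Theta+\vartheta$. Its continuity equation $(|u|^2)_t+J_x=0$ gives

$$
\vartheta-a^2\vartheta_{xx}=|u|^2-\langle|u|^2\rangle .
$$

By construction, $\Theta-a^2\Theta''=\langle|u|^2\rangle$. So (1) holds on this interval and $H$ is constant.

On $[L,x_*]$, (12) and (13) give

$$
H+\tfrac12=H_2(\zeta)+\sum_{n<0}\big(\tfrac12w_n'^2+|n|\Omega w_n^2\big)+O(\delta^{9/4})+o(1),
$$

where $H_2=\frac12\beta'^2+\frac12a^2P'^2+2\beta P-\frac12P^2$. The form $H_2$ is positive definite on the oscillatory plane. Indeed, it is conserved by the linear flow, and each oscillatory orbit passes through $\beta=P=0$.

At $x=L$ we have $H+\frac12=O(\delta^2)$, and $|\zeta_h|=O(\delta)$ throughout. Therefore $|\zeta|+|w_-|_x\le C\delta$ on $[L,x_*]$. For small $\delta$ this excludes both alternatives defining $x_*$. Hence $x_*=\infty$, and $|u-1|_x\le C\delta$ for all $x\ge L$.

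The formulas of Step 4 gain half a derivative in $t$, so smoothness follows as in Theorem 2. Finally, the first harmonic of $u(0,\cdot)$ equals $A\asymp\Omega^{2/3}$, and $L=a\log\Omega+O(1)$. Taking $C\delta\le\epsilon$ completes the proof. ∎

## IV. Conclusions and Future Work

Weak nonlocality preserves the cores of the Peregrine soliton and the KM breather, but it destroys their localization. For the KM breather, the continued solutions exist on the whole line and their tails have size exactly of order $\nu$. This is consistent with the undulations computed in [1], since a periodic box can accommodate such tails. Theorem 3 answers the question of [1] about larger $\nu$ for KM-type patterns: they exist at every nonlocality.

Several questions remain open. The threshold for $\nu$ in Theorem 2 is not explicit, and Theorem 1 concerns only the limit $\nu\to0$. We have not shown that the breathers of Theorem 3 are connected to those of Theorem 2. Our uniform bounds on the tails are in the energy norm $|\cdot|_x$, not pointwise. It is also unknown whether, for $\nu>0$, there is a single Peregrine-like event accompanied by slowly decaying radiation. Stability, and the doubly periodic branches of [1], have not been addressed.
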